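\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
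\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\CMonoid}{\mathsf{CMonoid}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Hoch}{\mathsf{Hoch}}
\newcommand{\Harr}{\mathsf{Harr}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\DQ}{\mathsf{D}_{\geq 0}(\Q)}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ho}{Ho}

\begin{document}

\title{Homotopical Symmetry Lifting Theorem}
\author{Claude}
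\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, the compatibility of a monoidal equivalence with the symmetry can be tested in the homotopy category. If a monoidal equivalence between rational symmetric monoidal $\infty$-categories respects the symmetry up to homotopy on each pair of objects, then its underlying functor admits a symmetric monoidal structure. More precisely, the equivalence factors uniquely as a twist of the identity functor followed by a symmetric monoidal equivalence. No finiteness, rigidity, or stability is assumed. It follows that a zig-zag of monoidal Quillen equivalences between rational symmetric monoidal model categories lifts to homotopy algebras over all colored operads once it is symmetric on homotopy categories, even if the intermediate categories have no symmetry. The theorem of Campos, Petersen, Robert-Nicoud, and Wierstra on commutative differential graded algebras is a special case of our key step. We also classify the symmetric refinements of a rational monoidal $\infty$-category, and we show that the main theorem fails at every prime.
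\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To transport algebraic structures along a Quillen equivalence, one has to know how well it respects tensor products. Schwede and Shipley \cite{ss03} showed that a weak monoidal Quillen equivalence lifts, under mild conditions, to monoids. White and Yau \cite{wy} lifted Quillen equivalences to algebras over colored operads, including commutative monoids and Lie algebras. For this they require the right adjoint to be lax \emph{symmetric} monoidal. On underlying $\infty$-categories, that assumption supplies an infinite hierarchy of coherences involving all the symmetric groups.

Many comparisons are monoidal but not symmetric. This is the case for the Alexander-Whitney map, for the dual Dold-Kan functor of \cite{cc}, and for any zig-zag that passes through a monoidal category with no symmetry. What one can usually check for such a comparison $F$ is that the square
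\begin{equation}\tag{S}\label{square}
\vcenter{\xymatrix{Fx \otimes Fy \ar[r]^-{\simeq} \ar[d]_-{\sigma} & F(x \otimes y) \ar[d]^-{F\sigma}\\
Fy \otimes Fx \ar[r]^-{\simeq} & F(y \otimes x)}}
\end{equation}
commutes in the homotopy category for each pair of objects $x,y$. In this case we call $F$ \emph{homotopy symmetric}. The homotopies are not part of the data, and they are not required to be natural in $x$ and $y$.

In this paper we show that in characteristic zero nothing more is needed. We call an $\infty$-category \emph{rational} if the components of its mapping spaces are simple and have rational homotopy groups. Every stable or additive $\infty$-category with $\Q$-linear homotopy category is rational. The necessary background is in Sections \ref{sec:prelims} and \ref{sec:operads}, and the following is proved in Section \ref{sec:main} as Theorem \ref{main.theorem}.

\begin{main}[Lifting Symmetry]\label{thmA}
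Suppose:
\begin{enumerate}
\item $\C$ and $\D$ are symmetric monoidal $\infty$-categories, and $\C$ is rational.
\item $F : \C \to \D$ is a monoidal equivalence that is homotopy symmetric.
\end{enumerate}
Then there is a symmetric monoidal equivalence $G : \C \to \D$ that has the same underlying functor as $F$ and induces the same monoidal functor on homotopy categories.
\end{main}

The monoidal structure of $F$ has to be changed in general, and we determine the change. We construct a rational infinite loop space $K(\C)$ that parametrizes certain monoidal structures on the identity functor of $\C$. Every $F$ as above factors as $G \circ J$ with $G$ symmetric monoidal and $J \in K(\C)$, and the space of such factorizations is contractible.

In Section \ref{sec:special} we show that, for compactly generated stable $\infty$-categories, it is enough to check \eqref{square} on generators. We then remove the symmetry assumption from the lifting problem in characteristic zero (Theorem \ref{thm:quillen}).

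\begin{main}[Lifting Non-Symmetric Quillen Equivalences]\label{thmB}
Suppose:
\begin{enumerate}
\item $\M$ and $\N$ are symmetric monoidal model categories, and $\M$ is rational.
\item $\M$ and $\N$ are joined by a zig-zag of weak monoidal Quillen equivalences, in which neither the functors nor the intermediate categories need be symmetric.
\item The resulting monoidal equivalence $\Ho\M \to \Ho\N$ is symmetric.
\end{enumerate}
Then the derived equivalence lifts to homotopy algebras over every colored operad. If $\M$ and $\N$ are combinatorial with cofibrant units, then they are joined by a zig-zag of strong symmetric monoidal Quillen equivalences.
\end{main}

The last sentence combines Theorem \ref{thmA} with a theorem of Arakawa \cite{arakawa}. In Section \ref{sec:existence} we classify the symmetric monoidal refinements of a rational monoidal $\infty$-category. A symmetry on the homotopy category lifts in at most one way up to symmetric monoidal equivalence. By the relative formality theorem of Fresse and Willwacher \cite{fw}, it lifts exactly when it lifts to an $E_3$-monoidal structure. Section \ref{sec:applications} contains applications to differential graded categories and to the dual Dold-Kan equivalence, together with counterexamples. In particular, for each prime $p$ and each $n$, there are $\Fp$-linear symmetric monoidal stable $\infty$-categories that are $E_n$-monoidally equivalent but not symmetric monoidally equivalent.

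The closest earlier result is due to Campos, Petersen, Robert-Nicoud, and Wierstra \cite{cprw} (Theorem A). They prove that two commutative dg algebras in characteristic zero are quasi-isomorphic if they are so as associative dg algebras. Related results on formality and on mapping spaces are in \cite{saleh,emprin,amrani}. Theorem \ref{thmA} is the corresponding statement for homotopy theories in place of algebras. We take from \cite{saleh,cprw} the idea of using Barr's theorem \cite{barr} that the Harrison complex is a summand of the Hochschild complex. For the deformation complex of an ordinary symmetric tensor category, the analogous linear splitting appears in \cite{bd} (2.11). Obstruction theory for maps into endomorphism operads goes back to \cite{rezk,robinson}.

The argument of \cite{cprw} takes place in a convolution Lie algebra, which is available because the endomorphism operad of a chain complex is linear. The endomorphism operad of an $\infty$-category is an operad in spaces, with no linear structure and no finite type property. We linearize only its \emph{loops}, using the logarithm in the Malcev completion of Kan's loop group, as in \cite{quillen,bk}. This suffices for a nonlinear form of Barr's splitting (Theorem \ref{thm:key}), which also recovers the theorem of \cite{cprw}. A second point is that \eqref{square} is only an objectwise condition. We handle this by showing that the natural automorphisms that are objectwise homotopic to the identity form a pro-nilpotent rational group (Lemma \ref{lem:functors}).

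\section{Monoidal Homotopy Theories}\label{sec:prelims}

In this section we fix our terminology. We use $\infty$-categories as in \cite{htt,ha}, in a universe in which the categories under discussion are small. Limits and fibers are homotopy limits and homotopy fibers. The $\infty$-category of spaces is $\Spc$, and $\C^{\simeq}$ is the space of objects of $\C$. For $j \geq 1$ we write $h_j\C$ for the $\infty$-category obtained by $(j-1)$-truncating the mapping spaces of $\C$, so $h\C = h_1\C$ is the homotopy category. Each $h_j$ preserves finite products, and $\C \simeq \lim_j h_j\C$.

\subsection{Rational Spaces and Rational Categories}

A connected space is \emph{nilpotent rational} if it is nilpotent and all its homotopy groups are uniquely divisible. We never assume finite type. Call a space $Z$ \emph{local} if, for each $k \geq 1$, the degree $k$ self-map of $S^1$ induces a self-equivalence of $\Map(S^1,Z)$. Equivalently, the $k$th power map on each based loop space of $Z$ is an equivalence. Local spaces are closed under limits, and a space is local if and only if its components are. A connected nilpotent space is local if and only if it is nilpotent rational. One implication follows by taking homotopy groups. The other holds because mapping into a nilpotent rational space inverts rational homology equivalences \cite{bk} (V.3).

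\begin{definition}\label{def:rational}
An $\infty$-category is \emph{rational} if each component of each of its mapping spaces is simple and has $\Q$-vector spaces as homotopy groups. There is no condition on the sets of components.
\end{definition}

\begin{example}\label{ex:additive}
Suppose $\C$ is additive, for instance stable, and $h\C$ is $\Q$-linear. Its mapping spaces are infinite loop spaces, and the equivalence $k \cdot \mathrm{id}_x$ induces multiplication by $k$ on $\pi_i\Map(x,y)$. So $\C$ is rational. This covers derived categories of schemes and stacks over $\Q$, as well as rational equivariant and motivic spectra. If $\C$ is rational, then so are its full subcategories and the $h_j\C$.
\end{example}

\subsection{Equivalences of Algebras}\label{sec:units}

Suppose $A$ and $B$ are commutative algebras in a symmetric monoidal $\infty$-category $\V$. We write $\Eq_1(A,B)$ and $\Eq_\infty(A,B)$ for the spaces of equivalences of associative and of commutative algebras. When $\V = \Cat_\infty$ with the cartesian product, these are the spaces of monoidal and of symmetric monoidal equivalences.

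Units can be ignored in these spaces. Indeed, forgetting the unit identifies associative, respectively commutative, algebras with the non-unital algebras that have a unit in $h\V$ and the maps that preserve it up to homotopy \cite{ha} (5.4.3.8, 5.4.4.5, 5.4.4.7). An equivalence of non-unital algebras automatically preserves such a unit.

For symmetric monoidal $\infty$-categories $\C$ and $\D$, let
\[\Eq_1^{\sigma}(\C,\D) \subseteq \Eq_1(\C,\D)\]
be the union of the components consisting of homotopy symmetric equivalences. For a monoidal functor between ordinary categories, being symmetric is a property. Therefore
\begin{equation}\label{eq:sigma}
\Eq_1^{\sigma}(\C,\D) \simeq \Eq_1(\C,\D) \times_{\Eq_1(h\C,h\D)} \Eq_\infty(h\C,h\D).
\end{equation}

\subsection{Monoidal Model Categories}

Monoidal model categories are as in \cite{hovey} (4.2.6). They satisfy the pushout product axiom and the unit axiom, and they are not assumed to be symmetric. On the full subcategory of $\M$ consisting of the cofibrant objects and the objects isomorphic to the unit, the tensor product preserves weak equivalences. Localizing this subcategory makes the underlying $\infty$-category $\M_\infty$ monoidal, and symmetric monoidal if $\M$ is \cite{ha} (4.1.7.4). We call $\M$ \emph{rational} if $\M_\infty$ is.

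In a \emph{weak monoidal Quillen equivalence} $L \dashv R$ \cite{ss03} (3.6), the functor $R$ is lax monoidal, and the induced maps $L(X \otimes Y) \to LX \otimes LY$ are weak equivalences for cofibrant $X$ and $Y$. There is also a condition on the unit, which we do not use. The next lemma is well known.

\begin{lemma}\label{lem:derived}
A weak monoidal Quillen equivalence $L : \M \rightleftarrows \N : R$ induces a monoidal equivalence $\M_\infty \to \N_\infty$, whose structure maps in the homotopy category are inverse to the maps $L(X \otimes Y) \to LX \otimes LY$.
\end{lemma}

\begin{proof}
Encode the non-unital monoidal category of cofibrant objects of $\M$ as a cartesian fibration over the category of ordinals $[n]$ and injections, whose fiber over $[n]$ consists of $n$-tuples. Do the same for $\N$. The oplax structure of $L$ defines a functor between the total categories over the base. Inverting the fiberwise weak equivalences produces cartesian fibrations with localized fibers \cite{hinich} (2.1.4). The induced functor preserves cartesian arrows, since the oplax structure maps have been inverted, and it is an equivalence on fibers. So it is a non-unital monoidal equivalence, and Section \ref{sec:units} applies.
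\end{proof}

\section{Operads in Spaces}\label{sec:operads}

In this section we prepare the three ingredients of the key step: a linear splitting, a logarithm, and a Postnikov decomposition. In Sections \ref{sec:operads}, \ref{sec:main}, and \ref{sec:existence}, an \emph{operad} has one color and entries $\sP(n)$ for $n \geq 1$ only. The entry $\sP(1)$ is arbitrary.

\subsection{Pointed Operads}

Let $\Op$ be the $\infty$-category underlying the model category of simplicial operads. If $\bT$ is the multi-sorted algebraic theory of operads, then $\Op$ is the $\infty$-category of finite-product-preserving functors $\bT \to \Spc$ \cite{bergner}, \cite{htt} (5.5.9.3). The values of such a functor are the finite products of the entries. Limits in $\Op$ are computed entrywise.

We write $\As$ and $\Com$ for the discrete operads with $\As(n) = \Sigma_n$ and $\Com(n) = *$. In $\Op$ they are the non-unital $E_1$ and $E_\infty$ operads, and $\Com$ is terminal. So an object of the $\infty$-category $\Op_*$ of \emph{pointed operads} is an operad with a map from $\Com$, or equivalently a finite-product-preserving functor $\bT \to \Spc_*$.

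An object $A$ of a symmetric monoidal $\infty$-category $\V$ has an endomorphism operad with $\End(A)(n) = \Map(A^{\otimes n},A)$. There is a fiber sequence over $A$,
\begin{equation}\label{eq:end}
\Map_{\Op}(\sO,\End(A)) \longrightarrow \Alg_{\sO}(\V)^{\simeq} \longrightarrow \V^{\simeq},
\end{equation}
natural in $\sO$ and in $(\V,A)$. See \cite{haugseng} (Section 5), and \cite{chh} for the comparison of models of operads.

\begin{definition}\label{def:XY}
For a pointed operad $\sP$, define the pointed spaces
\[X(\sP) = \Map_{\Op}(\Com,\sP) \qquad\text{and}\qquad Y(\sP) = \Map_{\Op}(\As,\sP).\]
Let $\Phi(\sP)$ be the fiber of the restriction map $X(\sP) \to Y(\sP)$, and let $\partial : \Omega Y(\sP) \to \Phi(\sP)$ be the connecting map.
\end{definition}

The functors $X$, $Y$, and $\Phi$ preserve limits.

We need a second description of $\Op_*$. Suppose $\sO$ is a simplicial operad and $Z = (Z_n)_{n \geq 1}$ is a sequence of simplicial sets. The strict coproduct of $\sO$ with the free operad on $Z$ has entries
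\begin{equation}\label{eq:trees}
\bigl(\sO \amalg \Free(Z)\bigr)(n) = \coprod_{T}\ \prod_{v \text{ white}} \sO(|v|) \times \prod_{v \text{ black}} Z_{|v|}.
\end{equation}
Here $T$ runs through isomorphism classes of rooted trees with $n$ numbered leaves and with vertices colored alternately white and black. The root and the leaves are attached to white vertices, the inputs of each black vertex are ordered, and each vertex $v$ has $|v| \geq 1$ inputs. No quotients occur in \eqref{eq:trees}. Indeed, every vertex lies below a numbered leaf, so these trees have no automorphisms.

Let $\sT$ be the colored operad in sets, with colors $n \geq 1$, whose strict algebras are the operads under $\Com$. Its operations are the above trees with numbered black vertices, so the symmetric groups act freely on them. It is \emph{unital}, meaning that it has exactly one nullary operation of each color. Its category $\bE$ of unary operations is given by the trees with one black vertex:
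\[\bE(a,n) = \{\text{pointed surjections } \{0,1,\ldots,n\} \to \{0,1,\ldots,a\}\}.\]
A leaf is sent to $i \geq 1$ if it lies above the $i$th input of the black vertex, and to the base point $0$ otherwise.

\begin{lemma}\label{lem:pointed}
There is an equivalence $\Alg_{\sT}(\Spc) \simeq \Op_*$ over sequences of spaces.
\end{lemma}

\begin{proof}
Since $\sT$ is $\Sigma$-free, its strict algebras in simplicial sets present $\Alg_{\sT}(\Spc)$ \cite{ps} (7.11). This gives a functor $\Alg_{\sT}(\Spc) \to \Op_*$. The forgetful functors from both sides to sequences of spaces are conservative and preserve sifted colimits. Their left adjoints send $Z$ to $\Com \amalg \Free(Z)$ and to $\sE \amalg \Free(Z)$, where $\sE \to \Com$ is a cofibrant replacement. By \eqref{eq:trees} the comparison map between these is a weak equivalence. Now apply \cite{ha} (4.7.3.16).
\end{proof}

\subsection{Linear Operads}

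A \emph{module} is a functor from $\bE$ to $\Q$-vector spaces, also known as an infinitesimal $\Com$-bimodule. This is the same as an operad in vector spaces under direct sum, with composition
\[x \circ_i y = (x \circ_i \mu) + (\mu \circ_i y),\]
where $\mu$ denotes the element of $\Com$ of the appropriate arity.

Let $\DQ$ be the $\infty$-category of simplicial $\Q$-vector spaces, and put
\[\Lin = \Fun(\bE,\DQ).\]
It is presented by simplicial modules, or by non-negatively graded complexes of modules. The cartesian monoidal structure on $\DQ$ is also cocartesian, and $\sT$ is unital. So restriction to unary operations is an equivalence
\begin{equation}\label{eq:lin}
\Alg_{\sT}(\DQ,\times) \simeq \Lin
\end{equation}
by \cite{ha} (2.4.3.9). Passing to underlying spaces gives a functor $U : \Lin \to \Op_*$. On a simplicial module it is given by the composition formula above.

\begin{lemma}[Barr's Splitting]\label{lem:barr}
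There is an object $\Sh \in \Lin$ and an equivalence
\[Y(UM) \simeq X(UM) \times \Map_{\Lin}(\Sh,M),\]
natural in $M \in \Lin$, under which the restriction map $X(UM) \to Y(UM)$ is the inclusion of the first factor.
\end{lemma}

\begin{proof}
For a simplicial module $M$, form the square-zero extension $\Q[\Com] \oplus M$, which is an operad in simplicial vector spaces under tensor product. Then $UM$ is the preimage of $\Com$ under the fibration $\Q[\Com] \oplus M \to \Q[\Com]$. Hence $\Map_{\Op}(\sO,UM)$ is the derived space of maps $\Q[\sO] \to \Q[\Com] \oplus M$ over $\Q[\Com]$. Normalization is a right Quillen equivalence from such operads to non-negatively graded dg operads \cite{wy} (4.3.2), and it preserves square-zero extensions. So we may compute with dg operads.

The square-zero extension functor is right Quillen, and its left adjoint sends a dg operad over $\Q[\Com]$ to its module of differentials. We evaluate it on the standard cofibrant resolutions $\mathsf{A}_\infty \to \Q[\As]$ and $\mathsf{C}_\infty \to \Q[\Com]$ \cite{lv} (9.2, 13.1). The graded operad $\mathsf{A}_\infty$ is free on operations $m_n$ of arity $n \geq 2$ and degree $n-2$. The operad $\mathsf{C}_\infty$ is the quotient in which each $m_n$ vanishes on signed shuffle products, and the quotient map covers $\As \to \Com$. Taking differentials, we obtain a surjection of complexes of modules $\Hoch \to \Harr$ that corepresents $X(UM) \to Y(UM)$.

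In degree $n-2$, the complex $\Hoch$ is the free module $\Q[\bE(n,-)]$. Let $R = \Q[x_1,\ldots,x_s]$, with augmentation ideal $\overline{R}$. Then $\Q[\bE(n,s)]$ is the part of $R \otimes \overline{R}^{\otimes n}$ that is linear in each variable. When the differential of $m_n$ is linearized, only the terms involving $m_2$ survive. They give the Hochschild boundary, up to a sign depending on $n$. The kernel $\Sh$ of $\Hoch \to \Harr$ is the span of the shuffle products.

Barr \cite{barr} constructed idempotents $e_n \in \Q[\Sigma_n]$ that commute with the Hochschild boundary of every commutative $\Q$-algebra and whose image is the span of the shuffle products. They act on $\Q[\bE(n,-)]$ through automorphisms of $n$, so they are maps of modules. Therefore $\Hoch \cong \Harr \oplus \Sh$ as complexes of modules over $\Harr$.
\end{proof}

\subsection{The Logarithm}

Let $\Nil \subseteq \Op_*$ be the full subcategory of pointed operads whose entries are connected and nilpotent rational. The nilpotency class may grow with the arity.

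\begin{lemma}\label{lem:log}
There are a functor $\Lambda : \Nil \to \Lin$ and a natural equivalence of pointed operads $\Omega\sP \simeq U\Lambda\sP$.
\end{lemma}

\begin{proof}
For a reduced simplicial set $Z$, let $GZ$ be Kan's loop group, with lower central series $\Gamma_c$. Put
\[\lambda Z = \lim_c\, (GZ/\Gamma_c GZ) \otimes \Q,\]
where $\otimes\,\Q$ denotes the degreewise Malcev completion and the limit is the strict one. The map $GZ \to \lambda Z$ is a model for the loops on the Bousfield-Kan completion $Z \to \Q_\infty Z$ \cite{bk} (IV.4.1). So it is a weak equivalence when $Z$ is nilpotent rational \cite{bk} (V.3). By the Malcev correspondence, the underlying set of a uniquely divisible nilpotent group is naturally a Lie algebra over $\Q$, with the identity element as zero. In particular, $\lambda Z$ is naturally a simplicial $\Q$-vector space.

We obtain a functor $\lambda$ from the $\infty$-category of pointed connected nilpotent rational spaces to $\DQ$ whose underlying pointed space is $\Omega$. It preserves finite products, because $\Omega$ does and because the forgetful functor from $\DQ$ is conservative and preserves products. By Lemma \ref{lem:pointed} the $\infty$-category $\Alg_{\sT}(\Spc)$ is pointed, so $\Op_* \simeq \Alg_{\sT}(\Spc_*,\times)$. Loop objects there are formed by applying $\Omega$ to the values. Applying $\lambda$ instead and using \eqref{eq:lin} defines $\Lambda$.
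\end{proof}

This equivalence does not respect the composition of loops, and we will not need it to.

\subsection{Postnikov Towers}

For a module $M$, let $M[j] \in \Lin$ be $M$ placed in degree $j$.

\begin{lemma}\label{lem:postnikov}
Suppose $\sP \in \Nil$ and $j \geq 1$. Then $\tau_{\leq j}\sP$ is the limit of a tower
\[\cdots \longrightarrow \sP_{j,2} \longrightarrow \sP_{j,1} = \tau_{\leq j-1}\sP\]
in $\Nil$ in which each $\sP_{j,c+1}$ is the fiber of a pointed map $\sP_{j,c} \to U(M[j+1])$ for some module $M$.
\end{lemma}

\begin{proof}
For a pointed connected space $Z$, let $\Gamma_c\pi_j$ be the lower central series for the action of $\pi_1Z$ on $\pi_jZ$, with $\Gamma_1\pi_j = \pi_jZ$. Attach $(j+1)$-cells along the elements of $\Gamma_c\pi_j$ and then $j$-truncate. The result $Z_{j,c}$ is the reflection of $Z$ into the pointed connected $j$-truncated spaces with $\Gamma_c\pi_j$ trivial. In particular it is functorial. Its homotopy groups are those of $Z$ below degree $j$ and $\pi_j/\Gamma_c\pi_j$ in degree $j$, so the construction preserves finite products. If $Z$ is nilpotent rational, then so is $Z_{j,c}$, the group $\pi = \Gamma_c\pi_j/\Gamma_{c+1}\pi_j$ is a $\Q$-vector space \cite{bk} (V.2), and $Z_{j,c} \simeq \tau_{\leq j}Z$ for large $c$.

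The map $Z_{j,c+1} \to Z_{j,c}$ has fiber $K(\pi,j)$, and the fundamental group of its source acts trivially on $\pi$. Let $B(Z)$ be the $(j+1)$-truncation of its cofiber. By the relative Hurewicz theorem, $B(Z)$ is a $K(\pi,j+1)$ and
\[Z_{j,c+1} \longrightarrow Z_{j,c} \longrightarrow B(Z)\]
is a fiber sequence. It is functorial in $Z$.

Apply these constructions to the values of $\sP : \bT \to \Spc_*$. The groups $\pi$ form a finite-product-preserving functor from $\bT$ to vector spaces, that is, a module $M$. The functor $\pi_{j+1}$ is an equivalence from the $\infty$-category of pointed Eilenberg-Mac Lane spaces of degree $j+1$ to abelian groups. Hence $B(\sP) \simeq U(M[j+1])$.
\end{proof}

\section{Main Result}\label{sec:main}

\subsection{Key Step}

\begin{definition}\label{def:splitting}
A \emph{splitting} of a pointed operad $\sP$ is a map $\kappa : K \to \Omega Y(\sP)$ such that:
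\begin{enumerate}
\item $K$ is the infinite loop space of a chain complex of $\Q$-vector spaces.
\item The composite $\partial\kappa : K \to \Phi(\sP)$ is an equivalence.
\end{enumerate}
\end{definition}

If $\sP$ has a splitting, then $\Phi(\sP) \to X(\sP)$ is null-homotopic. In particular, a map $\Com \to \sP$ that becomes homotopic to the base point on $\As$ is itself homotopic to the base point.

\begin{theorem}\label{thm:key}
Suppose:
\begin{enumerate}
\item $\sP$ is the limit of a tower $\cdots \to \sP_2 \to \sP_1$ of pointed operads.
\item For all $j$ and $n$, the base point component of $\sP_j(n)$ is nilpotent rational.
\end{enumerate}
Then $\sP$ has a splitting.
\end{theorem}

\begin{proof}
We first construct a natural splitting on $\Nil$. For $\sP \in \Nil$ put
\[K(\sP) = \Map_{\Lin}(\Sh,\Lambda\sP),\]
which is naturally the infinite loop space of a mapping complex over $\Q$. Lemmas \ref{lem:log} and \ref{lem:barr} give natural equivalences
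\[\Omega Y(\sP) \simeq Y(U\Lambda\sP) \simeq X(U\Lambda\sP) \times K(\sP) \simeq \Omega X(\sP) \times K(\sP).\]
So there is a natural fiber sequence
\begin{equation}\label{eq:K}
K(\sP) \xrightarrow{\ \kappa\ } \Omega Y(\sP) \xrightarrow{\ r\ } \Omega X(\sP)
\end{equation}
in which $r$ is a retraction of the restriction map.

Call $\sP \in \Nil$ \emph{good} if $\partial\kappa : K(\sP) \to \Phi(\sP)$ is an equivalence. The functors $\Omega X$, $\Omega Y$, and $\Phi$ preserve limits. By \eqref{eq:K}, the functor $K$ preserves every limit cone of $\Op_*$ that lies in $\Nil$. Therefore an object of $\Nil$ that is a limit of good objects is good. In particular, the terminal operad is good.

Next suppose $\sP = U(M[j])$ for a module $M$ and $j \geq 2$. This is a commutative group object in $\Nil$. The functors $X$, $Y$, $\Phi$, and $K$ preserve finite products. So their values on $\sP$ are infinite loop spaces, and all the natural maps above, including $r$, are infinite loop maps. By Lemma \ref{lem:barr}, the map $X(\sP) \to Y(\sP)$ is injective on $\pi_i$ for all $i \geq 0$. Hence the sequence of abelian groups
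\[0 \longrightarrow \pi_i\Omega X(\sP) \longrightarrow \pi_i\Omega Y(\sP) \xrightarrow{\ \partial\ } \pi_i\Phi(\sP) \longrightarrow 0\]
is exact for all $i \geq 0$. The homomorphism $\pi_i r$ splits its first map, so $\partial$ restricts to an isomorphism from $\ker \pi_i r$ to $\pi_i\Phi(\sP)$. Since $r$ is surjective on all homotopy groups, $\kappa$ identifies $\pi_iK(\sP)$ with this kernel. Thus $U(M[j])$ is good.

Now let $\sP \in \Nil$ be arbitrary. The operad $\tau_{\leq 0}\sP$ is terminal. Suppose $\tau_{\leq j-1}\sP$ is good. By Lemma \ref{lem:postnikov} and induction on $c$, each $\sP_{j,c}$ is good, and hence so is their limit $\tau_{\leq j}\sP$. It follows that $\sP = \lim_j \tau_{\leq j}\sP$ is good.

Finally, consider a tower as in the statement. The base point components of $\sP_j$ form a suboperad $\sP_j^0 \in \Nil$. The maps $X(\sP_j^0) \to X(\sP_j)$ and $Y(\sP_j^0) \to Y(\sP_j)$ are inclusions of components. Since $\As \to \Com$ is entrywise surjective, a map $\Com \to \sP_j$ lands in $\sP_j^0$ whenever its restriction to $\As$ does. Therefore
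\[\Omega Y(\sP_j^0) \simeq \Omega Y(\sP_j) \qquad\text{and}\qquad \Phi(\sP_j^0) \simeq \Phi(\sP_j).\]
The splittings of the $\sP_j^0$ are natural, so their limit is a splitting of $\sP$ with $K = \lim_j K(\sP_j^0)$.
\end{proof}

\subsection{From Operads to Algebras}

Suppose $h : \V \to \W$ is a symmetric monoidal functor, and $A$ and $B$ are commutative algebras in $\V$. Put
\[\Eq_1^h(A,B) = \Eq_1(A,B) \times_{\Eq_1(hA,hB)} \Eq_\infty(hA,hB).\]
The commutative structure of $A$ makes $\End(A) \to \End(hA)$ a map of pointed operads. We denote its fiber by $\End^h(A)$.

\begin{proposition}\label{prop:algebras}
Suppose $\End^h(A)$ has a splitting with domain $K$. Then there is a map $K \to \Eq_1^h(A,A)$ such that:
\begin{enumerate}
\item Its composites to $\Map_{\V}(A,A)$ and to $\Eq_\infty(hA,hA)$ are homotopic to the constant maps at the identity.
\item For every commutative algebra $B$, composition defines an equivalence
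\[\Eq_\infty(A,B) \times K \longrightarrow \Eq_1^h(A,B).\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Section \ref{sec:units} we may work with non-unital algebras. Write $\sP = \End^h(A)$. Let $\mathfrak{M}_\infty$, $\mathfrak{M}_1$, and $\mathfrak{M}_0$ be the fibers over $hA$ of
\[\Alg_{\Com}(\V)^{\simeq} \to \Alg_{\Com}(\W)^{\simeq}, \qquad \Alg_{\As}(\V)^{\simeq} \to \Alg_{\As}(\W)^{\simeq}, \qquad \V^{\simeq} \to \W^{\simeq},\]
each pointed by $A$. By \eqref{eq:end}, the fibers of $\mathfrak{M}_\infty \to \mathfrak{M}_0$ and $\mathfrak{M}_1 \to \mathfrak{M}_0$ are $X(\sP)$ and $Y(\sP)$. So $\Phi(\sP)$ is the fiber of $\mathfrak{M}_\infty \to \mathfrak{M}_1$. In other words, $\Phi(\sP)$ is the space of pairs $(B,F)$ in which $B$ is a commutative algebra and $F \in \Eq_1^h(A,B)$.

A loop in $Y(\sP)$ determines an automorphism $J$ of the associative algebra $A$, together with compatible trivializations of its underlying map and of $hJ$. This defines a map $\Omega Y(\sP) \to \Eq_1^h(A,A)$, whose composite with $\kappa$ satisfies (1). The connecting map $\partial$ sends $J$ to the pair $(A,J)$.

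Thus $\partial\kappa : K \to \Phi(\sP)$ is an equivalence of spaces over $\Alg_{\Com}(\V)^{\simeq}$, where $K$ maps to this base by the constant map at $A$. The fiber of that constant map over $B$ is $\Eq_\infty(A,B) \times K$. The induced equivalence of fibers over $B$ is the map in (2).
\end{proof}

\subsection{Main Theorem}

The following theorem contains Theorem \ref{thmA}.

\begin{theorem}[Lifting Symmetry]\label{main.theorem}
Suppose $\C$ is a rational symmetric monoidal $\infty$-category. Then there are a space $K(\C)$, which is the infinite loop space of a chain complex over $\Q$, and a map $K(\C) \to \Eq_1^{\sigma}(\C,\C)$ such that:
\begin{enumerate}
\item Each $J \in K(\C)$ has the identity as underlying functor and induces the identity monoidal functor on $h\C$, coherently in $J$.
\item For every symmetric monoidal $\infty$-category $\D$, the map
\[\Eq_\infty(\C,\D) \times K(\C) \longrightarrow \Eq_1^{\sigma}(\C,\D), \qquad (G,J) \longmapsto G \circ J,\]
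is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\V = \Cat_\infty$, let $\W$ be its full subcategory of ordinary categories, and let $h$ be the homotopy category functor. By \eqref{eq:sigma} and Proposition \ref{prop:algebras}, it is enough to show that $\End^h(\C)$ has a splitting.

The truncation functors preserve finite products, so they give a tower of pointed operads $\End(h_j\C)$ under $\End(\C)$. Its entries are
\[\End(h_j\C)(n) \simeq \Fun(\C^n,h_j\C)^{\simeq}.\]
Since $\C \simeq \lim_j h_j\C$, the limit of this tower is $\End(\C)$. Hence $\End^h(\C)$ is the limit of the fibers $\sP_j$ of $\End(h_j\C) \to \End(h\C)$. The entry $\sP_j(n)$ is the fiber of
\[\Fun(\C^n,h_j\C)^{\simeq} \longrightarrow \Fun(\C^n,h\C)^{\simeq},\]
pointed by the $n$-fold tensor product. Its base point component is nilpotent rational by Lemma \ref{lem:functors} below. So Theorem \ref{thm:key} applies.
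\end{proof}

\begin{lemma}\label{lem:functors}
Suppose $\D$ is a rational $\infty$-category with $m$-truncated mapping spaces, and $H : \I \to \D$ is a functor. Let $W$ be the fiber of $\Fun(\I,\D)^{\simeq} \to \Fun(\I,h\D)^{\simeq}$ over the image of $H$. Then the component of $H$ in $W$ is nilpotent rational.
\end{lemma}

\begin{proof}
We first show that $W$ is local. Regard $W = W(\I)$ as the space of functors $\I \to \D$ over $h\D$. This construction sends colimits of $\infty$-categories over $h\D$ to limits. Every $\infty$-category is built from $\Delta^0$ and $\Delta^1$ by colimits, so it suffices to treat these two cases.

The space $W(\Delta^0)$ is the classifying space of the identity component of some $\Map(x,x)$. So it is simply connected with rational homotopy groups. The space $W(\Delta^1)$ fibers over a product of two such spaces, and the fiber is a component of some $\Map(x,y)$. By the long exact sequence it is connected, and its homotopy groups are $\Q$-vector spaces. Its fundamental group is a quotient of that of the fiber. Hence it acts trivially on the images of the homotopy groups of the fiber, and it also acts trivially on those of the base. So $W(\Delta^1)$ is nilpotent rational. This proves that $W$ is local.

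It remains to prove that the component of $H$ is nilpotent. Its loop group $\G$ is the union of the components of $\Aut(H)$ consisting of those $\alpha$ for which every $\alpha_x$ is homotopic to the identity. We must show that $\pi_0\G$ acts nilpotently by conjugation on $\pi_k\G$ for every $k \geq 0$.

The space of natural endomorphisms of $H$ is the limit of the spaces $\Map(Hx,Hy)$, indexed by the arrows $u : x \to y$ in the twisted arrow category of $\I$ \cite{ghn} (5.1). Therefore
\[\G \simeq \lim Z,\]
where $Z(u)$ is the component of $Hu$ in $\Map(Hx,Hy)$. The identity of $H$ makes $Z$ a diagram of pointed spaces. This pointed diagram is functorial in equivalences of $H$. So each $\alpha \in \G$ induces an automorphism of it, whose limit is conjugation by $\alpha$. On $Z(u)$ this automorphism is $f \mapsto \alpha_y f \alpha_x^{-1}$, which is freely homotopic to the identity. Since $Z(u)$ is simple, it induces the identity on $\pi_iZ(u)$ for every $i \geq 1$.

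The fiber of $\tau_{\leq i}Z \to \tau_{\leq i-1}Z$ is a diagram of pointed Eilenberg-Mac Lane spaces $K(\pi_iZ,i)$. An automorphism of such a diagram is determined up to homotopy by its effect on $\pi_i$. So $\alpha$ acts as the identity, up to homotopy, on
\[A_i = \lim K(\pi_iZ,i).\]
Put $\G_i = \lim \tau_{\leq i}Z$. This is the analogue of $\G$ for the functor $\I \to h_{i+1}\D$. We thus have a finite tower of groups
\[\G = \G_m \longrightarrow \cdots \longrightarrow \G_1 \longrightarrow \G_0 = *\]
in which $\G_i \to \G_{i-1}$ has fiber $A_i$. The kernels of the maps $\pi_k\G \to \pi_k\G_i$ form a finite filtration of $\pi_k\G$ by invariant normal subgroups. Each successive quotient embeds equivariantly in the image of $\pi_kA_i \to \pi_k\G_i$, on which $\pi_0\G$ acts trivially. So the action is nilpotent. For $k = 0$ this says that $\pi_0\G$ is a nilpotent group.
\end{proof}

\begin{remark}
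An $E_2$-monoidal functor between symmetric monoidal $\infty$-categories is braided on homotopy categories, so it is homotopy symmetric. Therefore rational symmetric monoidal $\infty$-categories that are equivalent as braided monoidal $\infty$-categories are equivalent as symmetric monoidal $\infty$-categories.
\end{remark}

\section{Special Cases: Generators, Quillen Equivalences, and Algebras}\label{sec:special}

In this section we weaken the hypothesis of Theorem \ref{thmA} in the stable case and translate it into a lifting theorem for model categories. We then apply Proposition \ref{prop:algebras} to other choices of $\V$.

\subsection{Generators}

\begin{corollary}[Testing on Generators]\label{cor:generators}
Suppose:
\begin{enumerate}
\item $\C$ and $\D$ are stable presentably symmetric monoidal $\infty$-categories, and $h\C$ is $\Q$-linear.
\item $S$ is a set of compact generators of $\C$.
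\item $F : \C \to \D$ is a monoidal equivalence for which \eqref{square} commutes in $h\D$ for all $x,y \in S$.
\end{enumerate}
Then the underlying functor of $F$ admits a symmetric monoidal structure.
\end{corollary}

\begin{proof}
Let $\C_0 \subseteq \C$ be the full subcategory consisting of $0$ and all shifts of the objects of $S$. Let $\C_1$ be the full monoidal subcategory that it generates.

We claim that $\C_0$ is dense. Let $\mathcal{E}$ be the $\infty$-category of presheaves of spaces $P$ on $\C_0$ for which $P(0)$ is contractible and each map $P(\Sigma x) \to \Omega P(x)$ is an equivalence. It is a pointed accessible localization of the presheaf category, closed under filtered colimits. Its loop functor is precomposition with $\Sigma$, so it is stable. The representables lie in $\mathcal{E}$ and form a set of compact generators closed under shifts. The left adjoint $\mathcal{E} \to \C$ of the restricted Yoneda functor is fully faithful on them and sends them to compact generators. So it is an equivalence, which proves the claim. Consequently the larger subcategory $\C_1$ is dense as well.

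The monoidal category $h\C$ has two symmetries, its own and the one transported from $h\D$. Both come from natural equivalences between functors that are exact in each variable. So the class of pairs on which they agree is closed under shifts in each variable. By the hexagon identities it is also closed under tensor products in each variable, and it contains the pairs involving $0$ or the unit. Hence the restriction of $F$ to $\C_1$ is homotopy symmetric. By Theorem \ref{thmA}, applied to $\C_1$ and its essential image, this restriction admits a symmetric monoidal structure.

Give the presheaves on $\C_1$ the Day convolution \cite{ha} (4.8.1.12). By density, the canonical functor $L$ from these presheaves to $\C$ is a symmetric monoidal localization. The symmetric monoidal functor $\C_1 \to \D$ extends to a colimit-preserving symmetric monoidal functor on presheaves, with underlying functor $FL$. This extension inverts the $L$-equivalences, so it descends to a symmetric monoidal structure on $F$.
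\end{proof}

\subsection{Quillen Equivalences}

\begin{theorem}[Lifting Non-Symmetric Quillen Equivalences]\label{thm:quillen}
Suppose:
\begin{enumerate}
\item $\M$ and $\N$ are symmetric monoidal model categories, and $\M$ is rational.
\item $\M$ and $\N$ are joined by a zig-zag of weak monoidal Quillen equivalences between monoidal model categories.
\item The resulting monoidal equivalence $\Ho\M \to \Ho\N$ is symmetric.
\end{enumerate}
Then the derived equivalence $F : \M_\infty \to \N_\infty$ admits a symmetric monoidal structure. For every colored $\infty$-operad $\sO$, there is an equivalence
\[\Alg_{\sO}(\M_\infty) \simeq \Alg_{\sO}(\N_\infty)\]
that is natural in $\sO$ and is given by $F$ on underlying objects. If $\M$ and $\N$ are combinatorial with cofibrant units, then they are joined by a zig-zag of strong symmetric monoidal Quillen equivalences.
\end{theorem}

\begin{proof}
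By Lemma \ref{lem:derived} and assumption (3), $F$ is a homotopy symmetric monoidal equivalence. Theorem \ref{thmA} gives the first assertion, and the second follows by composing with $F$. For the last one we use \cite{arakawa} (Theorem A). It states that the space of presentably symmetric monoidal $\infty$-categories is the localization of the category of combinatorial symmetric monoidal model categories and strong symmetric monoidal left Quillen equivalences. The unit axiom imposed there holds when the unit is cofibrant. Since $\M$ and $\N$ lie in the same component of this space, they are joined by a zig-zag.
\end{proof}

\begin{remark}
The same equivalence transports every structure defined in terms of a symmetric monoidal $\infty$-category. This includes operads enriched in $\M_\infty$ together with their algebras, as well as coalgebras and algebras over props. Whenever a rectification theorem such as those of \cite{ps,haugseng} applies on both sides, one obtains an equivalence of homotopy theories of strict algebras. Unlike in \cite{wy}, the original adjunctions do not themselves act on these algebras.
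\end{remark}

Here is the strict statement for commutative monoids.

\begin{corollary}[Commutative Monoids]
In Theorem \ref{thm:quillen}, suppose $\M$ and $\N$ are $\Q$-linear, combinatorial, and left proper, satisfy the monoid axiom, and have cofibrant units and generating cofibrations with cofibrant domains. Then the model categories $\CMonoid(\M)$ and $\CMonoid(\N)$ of strictly commutative monoids are joined by a zig-zag of Quillen equivalences.
\end{corollary}

\begin{proof}
By averaging, a $\Sigma_n$-equivariant map is a retract of the map induced from its underlying map. So if its underlying map is a cofibration, it is a projective cofibration. It follows that $\M$ and $\N$ are freely powered in the sense of \cite{ha} (4.5.4.2). By \cite{ha} (4.5.4.6, 4.5.4.7), their commutative monoids form combinatorial model categories that present the commutative algebras in $\M_\infty$ and in $\N_\infty$. Combinatorial model categories with equivalent underlying $\infty$-categories are joined by Quillen equivalences \cite{dugger}, \cite{htt} (A.3.7.7).
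\end{proof}

\subsection{Symmetric Monoidal Functors}

The next result does not require the functors to be equivalences.

\begin{corollary}[Functors]
Suppose $F,G : \C \to \D$ are symmetric monoidal functors, and $\D$ is rational. If $F$ and $G$ are equivalent as monoidal functors, then they are equivalent as symmetric monoidal functors.
\end{corollary}

\begin{proof}
Regard $F$ and $G$ as commutative algebras in $\V = \Fun(\Delta^1,\Cat_\infty)$, and let $h : \V \to \Cat_\infty \times \Cat_\infty$ record the source and the target. The $n$th entry of $\End^h(F)$ is the automorphism space of the functor $(x_1,\ldots,x_n) \mapsto F(x_1 \otimes \cdots \otimes x_n)$. Its identity component is simple, being a connected loop space. It is local, being a component of a limit of mapping spaces of $\D$. So $\End^h(F)$ has a splitting by Theorem \ref{thm:key}, applied to a constant tower.

A monoidal equivalence $F \simeq G$ is a point of $\Eq_1^h(F,G)$ over the identity of $(\C,\D)$. By Proposition \ref{prop:algebras} there is a point of $\Eq_\infty(F,G)$ over the identity of $(\C,\D)$.
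\end{proof}

\subsection{Commutative Algebras}

\begin{corollary}[Commutative Algebras]\label{cor:calg}
Suppose:
\begin{enumerate}
\item $A$ and $B$ are commutative algebras in a symmetric monoidal $\infty$-category $\V$, and $m \geq 0$.
\item For each $n \geq 1$, the $m$-connected cover of $\Map(A^{\otimes n},A)$ at the multiplication is nilpotent rational.
\item $f : A \to B$ is an equivalence of associative algebras whose image in $h_{m+1}\V$ refines to an equivalence of commutative algebras.
\end{enumerate}
Then the underlying map of $f$ refines to an equivalence of commutative algebras in $\V$.
\end{corollary}

\begin{proof}
For $h : \V \to h_{m+1}\V$, the entries of $\End^h(A)$ are the covers in (2). Apply Theorem \ref{thm:key} and Proposition \ref{prop:algebras}.
\end{proof}

For $m = 0$ the refinement in (3) is automatic. Taking $\V$ to be the derived $\infty$-category of a field of characteristic zero, we recover \cite{cprw} (Theorem A).

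\section{Classification of Symmetric Refinements}\label{sec:existence}

In this section we start with a monoidal $\infty$-category and ask which symmetries of its homotopy category can be lifted, and in how many ways.

\subsection{Existence and Uniqueness}

The existence statement below is a consequence of the following theorem of Fresse and Willwacher \cite{fw} (Theorems B and D). There is a map of operads $\sE_3 \to \sE_3^{\Q}$ from the little $3$-discs operad that is entrywise a rationalization, and the composite $\As \simeq \sE_1 \to \sE_3 \to \sE_3^{\Q}$ factors through $\Com$ in $\Op$.

\begin{theorem}[Symmetric Refinements]
Suppose $\C$ is a rational monoidal $\infty$-category and $\sigma$ is a symmetry on the monoidal category $h\C$.
\begin{enumerate}
\item The monoidal structure of $\C$ extends to a symmetric monoidal structure inducing $\sigma$ if and only if it extends to an $E_3$-monoidal structure inducing $\sigma$.
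\item Any two symmetric monoidal extensions inducing $\sigma$ are related by a symmetric monoidal equivalence whose underlying functor is the identity.
\item If one such extension is chosen, then the space of all of them is equivalent to $K(\C)$. In particular, it is a product of rational Eilenberg-Mac Lane spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (2) is Theorem \ref{thmA} applied to the identity monoidal functor. The space in (3) is the space of pairs $(\D,F)$ with $F \in \Eq_1^{\sigma}(\C,\D)$. By the proof of Proposition \ref{prop:algebras}, this is $\Phi(\End^h(\C)) \simeq K(\C)$.

One direction of (1) is clear. For the other, let $e : \sE_3 \to \End(\C)$ classify an $E_3$-monoidal extension inducing $\sigma$. The entries of $\sE_3$ are simply connected, so $\tau_{\leq 1}\sE_3 \simeq \Com$. Hence $e$ factors through
\[\sP = \End(\C) \times_{\tau_{\leq 1}\End(\C)} \Com.\]
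Each $\sP(n)$ is the classifying space of the identity component of $\Aut(H)$ for some functor $H : \C^n \to \C$. This component is local, being a component of a limit of mapping spaces of $\C$. So $\sP(n)$ is simply connected and rational. Viewing operads as diagrams on $\bT$, we see that $\sE_3 \to \sP$ extends over $\sE_3^{\Q}$. By the theorem just quoted, its restriction $\As \to \sP$ extends over $\Com$.

The composite $\Com \to \sP \to \End(\C)$ is a non-unital symmetric monoidal extension of the given monoidal structure. It is unital by Section \ref{sec:units}. Finally, $\End(h\C)$ is $1$-truncated, so $\sP \to \End(h\C)$ factors through the map $\Com \to \End(h\C)$ given by $\sigma$. Therefore the extension induces $\sigma$.
\end{proof}

\section{Applications to DG Categories and Dold-Kan, and Counterexamples}\label{sec:applications}

\subsection{Differential Graded Categories}

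\begin{corollary}[DG Categories]
Suppose $\mathcal{A}$ and $\mathcal{B}$ are small symmetric monoidal dg categories over $\Q$. Suppose they are joined by a zig-zag of monoidal quasi-equivalences of monoidal dg categories, and the induced equivalence $H_0\mathcal{A} \to H_0\mathcal{B}$ is symmetric. Then the induced equivalence between their derived $\infty$-categories of modules admits a symmetric monoidal structure for Day convolution.
\end{corollary}

\begin{proof}
The dg modules over a monoidal dg category form a monoidal model category under Day convolution, with the projective model structure. Left Kan extension along a monoidal quasi-equivalence is a strong monoidal Quillen equivalence. The representable modules are compact generators, and on them \eqref{square} is the corresponding square in $H_0\mathcal{B}$. Apply Lemma \ref{lem:derived} and Corollary \ref{cor:generators}.
\end{proof}

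In particular, suppose $\mathcal{A}$ is formal as a monoidal dg category, through a zig-zag that induces the identity monoidal functor on homology. Then its derived category is that of $H_*\mathcal{A}$ as a \emph{symmetric} monoidal $\infty$-category.

\subsection{Dual Dold-Kan Equivalence}

Let $k$ be a field of characteristic zero. Castiglioni and Corti\~nas \cite{cc} (4.2, 5.2) define a strong monoidal functor $Q$ from non-negatively graded cochain complexes to cosimplicial $k$-modules by
\[Q^nA = \bigoplus_{i \geq 0} A^i \otimes T^i(k^n).\]
The projection from the tensor algebra to the exterior algebra induces a natural weak equivalence from $Q$ to the Dold-Kan functor. For complexes with zero differential, the monoidal structure of $Q$ is
\[(a \otimes v) \otimes (b \otimes w) \longmapsto a \otimes b \otimes vw.\]
This functor is described as symmetric monoidal in \cite{wy} (7.5). It is not strictly so, because $vw \neq (-1)^{|v||w|}wv$ in the tensor algebra in general.

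The two sides do agree in the exterior algebra, and every complex is quasi-isomorphic to one with zero differential. So $Q$ is homotopy symmetric. By Theorem \ref{thmA}, the equivalence induced by $Q$ lifts to homotopy algebras over every colored operad. In this example the conclusion can also be reached with the shuffle map. We include it to show how little has to be checked.

\subsection{Necessity of the Hypotheses}

\begin{example}[The monoidal structure must change]
Let $\C$ be the loop space of $K(\Q,2) \times K(\Q,4)$, viewed as a symmetric monoidal $\infty$-groupoid. It is rational. Looping the self-equivalence $(x,y) \mapsto (x,y+x^2)$ gives a monoidal equivalence $F : \C \to \C$. It is homotopy symmetric, since every object is equivalent to the unit. The class $y + x^2$ is not primitive, so $F$ with its given monoidal structure is not an infinite loop map. Thus $K(\C)$ is not connected.
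\end{example}

\begin{example}[Homotopy symmetry]
The derived category of $\Z/2$-graded $\Q$-vector spaces has two symmetries extending one monoidal structure, with and without a sign for the extra grading. Up to equivalence, there is a unique object $L$ other than the unit whose square is the unit. The symmetry on $L \otimes L$ is $1$ in one case and $-1$ in the other. So the two are not symmetric monoidally equivalent.
\end{example}

\begin{example}[Coherent associativity]
It is not enough for an equivalence of $\infty$-categories to be symmetric monoidal on homotopy categories. Let $V$ be a simplicial $\Q$-vector space of type $K(\Q,2)$, and consider
\[\{1\} \amalg V \amalg \mathrm{Sym}^2V \amalg \{\infty\}.\]
Define $V \times V \to \mathrm{Sym}^2V$ to be either the multiplication or zero, and send all other products of non-identity elements to $\infty$. This gives two simplicial commutative monoids. They have the same rational underlying $\infty$-groupoid and the same symmetric monoidal homotopy category. They are not monoidally equivalent, because the multiplication $V \times V \to \mathrm{Sym}^2V \simeq K(\Q,4)$ is not null-homotopic.
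\end{example}

\begin{example}[Rationality]
Fix a prime $p$ and $n \geq 2$, and choose $i$ with $2i > n$. Let $E$ be the fiber of the Steenrod operation $P^i : H\Fp \to \Sigma^{d}H\Fp$, where $d = 2i(p-1)$ and $P^i = \mathrm{Sq}^{2i}$ if $p = 2$. This operation vanishes on classes of degree $n$. So $\Omega^\infty E$ and $\Omega^\infty(H\Fp \oplus \Sigma^{d-1}H\Fp)$ are equivalent as $E_n$-monoidal $\infty$-groupoids. They are not symmetric monoidally equivalent, since $P^i \neq 0$.

There are also stable $\Fp$-linear examples. Heuts and Land \cite{hl} show that $A = C^*(S^{n+1};\Fp)$ is equivalent, as an $E_{n+1}$-algebra, to the trivial square-zero extension $B = \Fp \oplus \Sigma^{-n-1}\Fp$. So their module categories are $E_n$-monoidally equivalent. A symmetric monoidal equivalence would give an equivalence of $E_\infty$-rings $A \simeq B$. It would be $\Fp$-linear, since both rings have connective cover $\Fp$. But $P^0$ acts on the class of cohomological degree $n+1$ as the identity in $A$ and as zero in $B$.
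\end{example}

Finally, our proof of Theorem \ref{thmA} uses the invertibility of $F$ to place both symmetric monoidal structures in a single endomorphism operad. We make no claim about the existence of symmetric monoidal structures on homotopy symmetric functors that are not equivalences.

\end{document}
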